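\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
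\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\ebu}{\mathrm{ebu}}
\newcommand{\sbu}{\mathrm{sbu}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\RZ}{\mathrm{RZ}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}

\title{On Nisnevich descent for motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Zariski descent, smooth blow-up excision, and $\P^1$-stability do not imply Nisnevich descent over any base with a formally real point.
The counterexample is built from non-convex valuation rings of real closed fields.
Over an arbitrary base, we prove that the implication does hold for $\A^1$-invariant theories and for rational oriented theories.
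In particular, the stable motivic homotopy category can be defined without the Nisnevich topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a quasi-compact and quasi-separated (qcqs) scheme.
Annala--Hoyois--Iwasa \cite{AHI} construct an $\infty$-category of motivic spectra over $S$ in which $\A^1$ is not contractible.
One takes sheaves of spectra on smooth $S$-schemes, imposes excision for a class of blow-ups, and $\otimes$-inverts $\T:=\P^1/\infty$.
The construction has three versions:
\begin{itemize}
\item $\MS^{\ebu}(S)$ uses Zariski sheaves and \emph{elementary} blow-ups, whose center is Zariski locally the zero section $Z\to \A^n_Z\amalg Y$. This is the definition in \cite{AHI}.
\item $\MS^{\sbu}(S)$ uses Zariski sheaves and all blow-ups with smooth center.
\item $\MS^{\Nis}(S)$ uses Nisnevich sheaves, for which the two kinds of excision agree \cite[Proposition 2.2]{AHI}.
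\end{itemize}
With the stable motivic homotopy category of Morel--Voevodsky \cite{MV}, they form a chain of full subcategories
\[
\SH(S)\subset \MS^{\Nis}(S)\subset \MS^{\sbu}(S)\subset \MS^{\ebu}(S).
\]

The Nisnevich version is the one adopted in \cite{Atiyah} and \cite{Tang}, and Park \cite{MSlog} has identified it with the log motivic stable homotopy category.
On the other hand, a footnote to the conventions of \cite{Atiyah} points out that all results of that paper, including Atiyah duality, already hold in $\MS^{\sbu}(S)$.
This raises the question of whether Nisnevich descent is a consequence of the other axioms.
To our knowledge, the question has not been decided, even for $\A^1$-invariant theories.
The closest results concern $\A^1$-invariant theories over a field that come equipped with transfers, for which the two topologies lead to the same cohomology; see \cite[\S 21--22]{MVW}, \cite{GP}, and \cite{DS}.
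We obtain the following answer:

\begin{thm}
\label{main}
Let $S$ be a qcqs scheme.
\begin{enumerate}
\item[\textup{(1)}]
If some residue field of $S$ is formally real, then $\MS^{\Nis}(S)\neq \MS^{\sbu}(S)$.
More precisely, $\MS^{\sbu}(S)$ contains an oriented commutative algebra with $2=0$ that is not Nisnevich local.
\item[\textup{(2)}]
Every $\A^1$-local object of $\MS^{\sbu}(S)$ is Nisnevich local.
\item[\textup{(3)}]
Every module over a $\Q$-linear oriented commutative algebra in $\MS^{\sbu}(S)$ is Nisnevich local.
\item[\textup{(4)}]
If $S$ is nonempty, then $\MS^{\sbu}(S)\neq \MS^{\ebu}(S)$.
More precisely, $\MS^{\ebu}(S)$ contains a $\Q$-linear $\A^1$-local object that does not lie in $\MS^{\sbu}(S)$.
\end{enumerate}
\end{thm}

Thus the three versions are pairwise different over $\Z$, $\Q$, and $\R$.
We do not settle whether $\MS^{\Nis}(S)=\MS^{\sbu}(S)$ when no residue field of $S$ is formally real.

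Since $\SH(S)$ consists of the $\A^1$-local objects of $\MS^{\Nis}(S)$, part (2) has the following consequence:

\begin{cor}
For every qcqs scheme $S$, the $\infty$-category $\SH(S)$ is obtained by $\otimes$-inverting $\T$ in the $\infty$-category of $\A^1$-invariant Zariski sheaves of spectra on $\Sm/S$ that satisfy smooth blow-up excision.
\end{cor}

For (2) and (3), we combine blow-up excision with the deformation to the normal cone.
Park \cite[\S 3]{Park} uses these two ingredients to prove Nisnevich descent for log motives of compactifications, with resolution of singularities and strict Nisnevich descent as further inputs.
Without such inputs, we obtain that the excision morphism of a Nisnevich square is locally a split monomorphism (Proposition \ref{split}).
Each of the hypotheses in (2) and (3) kills the complementary summand.

For (1), we introduce a topology whose points are certain non-convex valuation rings of real closed fields.
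Valuation rings see blow-ups as covers, and real closed fields see $\P^1$ as a circle.
Nisnevich descent fails because the residue fields of our valuation rings contain $\sqrt{-1}$, while the rings themselves do not.

\subsection*{Notation and conventions}

All schemes are qcqs, and all open subschemes are quasi-compact.
The $\otimes$-inversion is that of \cite[\S 2.1]{Robalo}.

\medskip
\begin{tabular}{l|l}
$\Sm/S$ & smooth $S$-schemes of finite presentation
\\
$X_+$ & the object of $\MS^{\sbu}(S)$ associated with $X\in \Sm/S$
\\
$X/Y$ & the cofiber of $Y_+\to X_+$
\\
$\map(M,N)$ & the mapping spectrum
\\
$f_\sharp$ & the left adjoint of $f^*$, for $f$ smooth of finite presentation
\end{tabular}
\medskip

The functor $f_\sharp$ satisfies the projection formula.
An object $M$ is \emph{Nisnevich local} (resp.\ \emph{$\A^1$-local}) if for all $n\in \Z$, the presheaf $X\mapsto \map(X_+,\T^{\otimes n}\otimes M)$ sends Nisnevich distinguished squares to cartesian squares (resp.\ is $\A^1$-invariant).

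For a commutative algebra $R$, we put $R^n(X):=\pi_0\map(X_+,\T^{\otimes n}\otimes R)$.
We call $R$ \emph{oriented} if line bundles $\cL$ on $X\in \Sm/S$ have natural classes $c(\cL)\in R^1(X)$ such that $c(\cO)=0$ and $c(\cO_{\P^1}(1))$ is the class of $\P^1_+\to \T\to \T\otimes R$.

\section{Gysin maps for divisors}

Tang \cite{Tang} constructs Gysin maps in $\MS^{\Nis}(S)$ by deformation to the normal cone.
We need them in $\MS^{\sbu}(S)$, but only for divisors, and we give a complete construction in this case.
Throughout this section we work in $\MS^{\sbu}(S)$.

Let $C\subset F\subset P$ be closed immersions in $\Sm/S$, let $E\subset \Bl_C P$ be the exceptional divisor, and put $\widetilde{F}:=\Bl_C F$.
Excision for the two blow-ups gives an isomorphism
\begin{equation}
\label{twoblowups}
\cofib\bigl(\widetilde{F}/(E\cap \widetilde{F})\to \Bl_C P/E\bigr)\simeq \cofib(F/C\to P/C)\simeq P/F.
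\end{equation}
The left-hand side is the total cofiber of a square, so it is symmetric in $E$ and $\widetilde{F}$.

The next lemma is a variant of the $\P^1$-homotopy invariance of \cite[\S 4]{AHI}.

\begin{lem}
\label{elementary}
An elementary matrix $e\in \mathrm{SL}_3(\Z)$ acts as the identity on $\P^2_+$, up to homotopy.
\end{lem}
\begin{proof}
We may assume that $e$ fixes the basis vectors $e_1,e_3$ and sends $e_2$ to $e_2+e_1$.
Let $x$ be the coordinate of $\A^1\subset \P^1$.
Consider the following extensions of $\cO_{\A^1}^3$ to vector bundles on $\P^1$:
\[
\cV_0:=\cO e_1\oplus \cO e_2\oplus \cO e_3,
\quad
\cV_2:=\cO e_1\oplus \cO (e_2+xe_1)\oplus \cO e_3,
\quad
\cV_1:=\cV_0+\cV_2.
\]
Let $P_i$ be the bundle of lines in $\cV_i$, and let $F_i$ be its fiber at $\infty$.
For $i=0,2$, the inclusion $\cV_i\subset \cV_1$ has the form $\cO^3\subset \cO(\infty)\oplus \cO^2$.
Hence the blow-up of $P_i$ at the point $\ker(\cV_i|_\infty\to \cV_1|_\infty)$ of $F_i$ is also the blow-up of $P_1$ along the line $\mathrm{im}(\cV_i|_\infty\to \cV_1|_\infty)$ of $F_1$.
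The exceptional divisor for either blow-up is the strict transform of the fiber for the other one.
By \eqref{twoblowups}, we obtain an isomorphism
\[
\varphi\colon \T\otimes \P^2_+=P_0/F_0\simeq P_1/F_1\simeq P_2/F_2=\T\otimes \P^2_+.
\]

Let $\tau$ be the translation $x\mapsto x+1$.
The automorphism $(x,v)\mapsto (x+1,ev)$ preserves the three bundles, so it acts on all the schemes above.
It acts on $P_0$ as $\tau\times e$.
It preserves the given basis of $\cV_2$, so it acts on $P_2$ as $\tau\times \id$.
Therefore $\varphi\circ (\tau\otimes e)\simeq (\tau\otimes \id)\circ \varphi$.
Since $\T$ is invertible, $\tau$ acts on $\T$ by a unit of $\pi_0\map(\unit,\unit)$, and so $\tau\otimes \id$ commutes with $\varphi$.
It follows that $\id_\T\otimes e\simeq \id$, and hence $e\simeq \id$.
\end{proof}

\begin{const}
\label{gysin}
A \emph{pair} $(W,D)$ consists of $W\in \Sm/S$ and an effective Cartier divisor $D\subset W$ that is smooth over $S$.
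A morphism $(W',D')\to (W,D)$ is a morphism $f\colon W'\to W$ with $f^{-1}(D)=D'$ as schemes.

Put $B:=\Bl_{D\times 0}(W\times \P^1)$.
Let $E$ be the exceptional divisor, let $W_0\simeq W$ be the strict transform of $W\times 0$, and put
\[
\Th(W,D):=E/(E\cap W_0).
\]
An equation $g$ for $D$ gives an isomorphism $\Th(W,D)\simeq D_+\otimes \T$, naturally in $(W,g)$.
By blow-up excision, the cofiber of $\Th(W,D)\to B/W_0$ is $W_+\otimes \P^1/0$.
For a morphism $V\to W-D$ in $\Sm/S$, we therefore have a cofiber sequence
\[
\Th(W,D)\xrightarrow{\iota} B(V):=\cofib(V_+\otimes \P^1/0\to B/W_0)\to W/V\otimes \P^1/0.
\]
The inclusion of $W\times 1$ induces $i_1\colon W/V\to B(V)$.
Its composite with the second arrow is $\id\otimes \epsilon$, where $\epsilon\colon \unit\to \P^1/0$ is the point $1$.
Hence a nullhomotopy $h$ of $\epsilon$ determines a lift
\[
\gamma\colon W/V\to \Th(W,D)
\]
of $i_1$.
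For fixed $h$, the morphism $\gamma$ is natural in $(W,D,V)$ and compatible with taking the product with an object of $\Sm/S$.
\end{const}

\begin{prop}
\label{normalization}
There is a nullhomotopy $h$ of $\epsilon$ for which $\gamma\colon \P^1/\infty\to \Th(\P^1,0)$ is an isomorphism.
\end{prop}
\begin{proof}
Take $(W,D,V)=(\P^1,0,\infty)$.
It is enough to find an isomorphism $\alpha$ with $i_1\simeq \iota\alpha$.
Indeed, such a lift of $i_1$ corresponds to a nullhomotopy of $\id_\T\otimes \epsilon$, which has the form $\id_\T\otimes h$ because $\T$ is invertible.

Let $(t,\lambda)$ be the coordinates of $W\times \P^1$.
The formula $[w:u:v]=[t\lambda:\lambda:t]$ exhibits $B$ as the blow-up of $\P^2$ at $p:=[0:1:0]$ and $q:=[0:0:1]$, and $W_0$ is the exceptional divisor over $q$.
The images of $E$, $W\times 1$, and $\infty\times \P^1$ are the lines
\[
\ell_0:=\{w=0\},\quad \ell_1:=\{w=v\},\quad L:=\{u=0\}.
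\]
The surface $F:=\Bl_p\P^2$ is a $\P^1$-bundle over the $\lambda$-line, and $L$ is a section of it.
Excision at $q$ gives $B(\infty)\simeq F/L$.
Under this isomorphism, $\iota$ and $i_1$ are the inclusions of the fibers $F_\lambda/(F_\lambda\cap L)\to F/L$ for $\lambda=0$ and $\lambda=1$.

For any section $\sigma$ of $F$, the morphism $\fib(F_+\to \P^1_+)\to F/\sigma$ is an isomorphism, and the same holds compatibly for each fiber.
So we may replace $L$ by the exceptional section over $p$.
Excision at $p$ now identifies $\iota$ and $i_1$, up to isomorphisms of their sources, with $\ell_0/p\to \P^2/p$ and $\ell_1/p\to \P^2/p$.
The elementary automorphism $w\mapsto w+v$ fixes $p$ and carries $\ell_0$ onto $\ell_1$.
It acts as the identity on $\P^2/p$ by Lemma \ref{elementary}, since $\P^2_+\to \P^2/p$ has a section.
This produces $\alpha$.
\end{proof}

From now on, $\gamma$ is formed with such an $h$.
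We will not need any compatibility between the choices of $h$ over different base schemes.

\section{\'Etale neighborhoods}

Let $X$ be a scheme, and let $Z\subset X$ be a finitely presented closed subscheme with complement $U$.
For $M\in \MS^{\sbu}(X)$, we write
\[
[M]:=X/U\otimes M.
\]
Zariski descent gives the following fact:
\begin{itemize}
\item[$(*)$] If $V\in \Sm/X$ and $V'\subset V$ is an open subscheme containing $V\times_X Z$, then $[V'_+]\to [V_+]$ is an isomorphism.
\end{itemize}

An \emph{\'etale neighborhood} of $Z$ is an \'etale $X$-scheme $Y$ with $Y\times_X Z\simeq Z$.
We put
\[
Q(Y):=\cofib([Y_+]\to [\unit])\in \MS^{\sbu}(X).
\]
The formation of $Q(Y)$ commutes with base change in $X$.
If $f\colon X\to S$ is smooth, then $f_\sharp Q(Y)$ is the total cofiber of the Nisnevich distinguished square defined by $U$ and $Y$.

\begin{df}
Suppose that $X=\Spec(A)$ and $Z=\Spec(A/I)$.
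A polynomial $g\in A[t]$ is \emph{standard} if $g=a+tb(t)$ with $a\in I$ and $b(0)\in A^\times$.
In this case, we put
\[
W_g:=\Spec (A[t][1/(bg')]),
\qquad
Y_g:=\{g=0\}\subset W_g.
\]
Then $W_g$ contains the zero section of $\A^1_X$, and $Y_g$ is an \'etale neighborhood of $Z$ that agrees with the zero section over $Z$.
\end{df}

\begin{lem}
\label{reduction}
Let $M\in \MS^{\sbu}(S)$.
Assume that $\map(f_\sharp Q(Y_g),\T^{\otimes n}\otimes M)=0$ for all $n\in \Z$, all smooth $f\colon X\to S$ with $X$ affine, all $Z$, and all monic standard $g$.
Then $M$ is Nisnevich local.
\end{lem}
\begin{proof}
Let $Y$ be an \'etale neighborhood of $Z$ in $X\in \Sm/S$.
By Zariski descent, it is enough to find around each point of $X$ an affine open such that excision holds over all its affine opens.
This is clear for points of $U$.

Near a point of $Z$, apply the local structure theorem for \'etale morphisms \cite[Tag 00UE]{Stacks}.
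After shrinking $X$ to $\Spec(A)$, some open $Y'\subset Y$ containing $Z$ is open in the \'etale locus of $\Spec(A[t]/g)$, with $g$ monic.
Translate $t$ so that it vanishes on $Z\subset Y'$.
Then $g(0)\in I$, and $g'(0)$ is a unit after shrinking $X$ again.
Thus $g$ is standard, and $(*)$ gives $Q(Y)\simeq Q(Y'\cap Y_g)\simeq Q(Y_g)$.
This description restricts to every affine open of $X$.
\end{proof}

The retraction constructed next is an analogue of the correspondences used for \'etale excision in \cite{MVW} and \cite{GP}.

\begin{prop}
\label{split}
If $g$ is standard, then $[(Y_g)_+]\to [\unit]$ is a split monomorphism in $\MS^{\sbu}(X)$.
\end{prop}
\begin{proof}
Write $Y:=Y_g$ and $W:=W_g$, and let $X'$ be either $X$ or $Y$.
Call open subschemes $V^\circ\subset V$ of $\P^1_{X'}$ \emph{adapted} if the part of $V-V^\circ$ lying over $Z$ is, as a set, the zero section over $Z$.
By Zariski excision and $(*)$, every inclusion between adapted $(V,V^\circ)$ induces an isomorphism on $[V/V^\circ]$.
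Being adapted is stable under intersections.
Hence the quotient morphism to $[\P^1_{X'}/(\P^1_{X'}-0)]$ determines morphisms
\[
\kappa\colon [X'_+\otimes \T]\to [V/V^\circ]
\]
for all adapted $(V,V^\circ)$, compatibly with inclusions.
If $V=\P^1_{X'}$ and $V^\circ$ contains the section $\infty$, then $\kappa$ is the quotient morphism.
We define
\[
\tau\colon [\T]\xrightarrow{\kappa} [W/(W-Y)]\xrightarrow{\gamma} [\Th(W,Y)]\simeq [Y_+\otimes \T].
\]

We claim that $Y_+\otimes \tau$ is an isomorphism.
This morphism is $\gamma\kappa$ for the pair $(Y\times_X W,Y\times_X Y)$.
Write $Y\times_X Y=\Delta\amalg Y''$, where $\Delta$ is the diagonal.
The scheme $Y''$ is empty over $Z$, and $\Delta$ is a section of $\A^1_Y$ that vanishes over $Z$.
With $W_1:=Y\times_X W-Y''$, we have morphisms of pairs
\[
(Y\times_X W,Y\times_X Y)\leftarrow (W_1,\Delta)\to (\P^1_Y,\Delta).
\]
Each of these three schemes is adapted together with the complement of its divisor.
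Both arrows induce isomorphisms on $[\Th(-)]$, the first one by $(*)$.
By naturality, $Y_+\otimes \tau$ is thus identified with
\[
\gamma\colon [\P^1_Y/\infty]\to [\Th(\P^1_Y,\Delta)].
\]
A translation moves $\Delta$ to the zero section, so the claim follows from Proposition \ref{normalization}.

Cancel $\T$ and regard $\tau$ as a morphism $[\unit]\to [Y_+]$.
The composite $[Y_+]\to [\unit]\xrightarrow{\tau}[Y_+]$ is $Y_+\otimes \tau$ followed by the second projection $[(Y\times_X Y)_+]\to [Y_+]$.
This projection is an isomorphism by $(*)$ applied to $\Delta$.
So the composite is an isomorphism.
\end{proof}

We will apply this in families.
Let $\pi\colon X'\to X$ be a smooth morphism of affine schemes, and let $G$ be a standard polynomial for $\pi^{-1}(Z)\subset X'$.
By Proposition \ref{split}, the morphism $\nu\colon \pi^*[\unit]\to Q(Y_G)$ has a section $\sigma$.
Let $r\colon \pi_\sharp Q(Y_G)\to [\unit]$ be the adjoint of $\sigma$.
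For a section $s$ of $\pi$, applying $s^*$ to the unit $\id\to \pi^*\pi_\sharp$ gives a natural transformation $\theta_s\colon s^*\to \pi_\sharp$, and we have
\begin{equation}
\label{family}
r\circ \theta_s\simeq s^*\sigma.
\end{equation}
In particular, $s^*Q(Y_G)$ is a retract of $\pi_\sharp Q(Y_G)$.

\begin{prop}
\label{retract}
If $g$ is standard, then $Q(Y_g)$ is a retract of $[\A^1_X/0]$.
\end{prop}
\begin{proof}
Write $g=a+tb(t)$.
Take $X':=\Spec(A[\lambda])$ and $G:=\lambda a+tb(t)$, and let $s_0$ and $s_1$ be the sections $\lambda=0$ and $\lambda=1$.
Then $s_1^*Y_G=Y_g$ and $s_0^*Y_G=X$, so $s_0^*Q(Y_G)=0$.
Consider
\[
[(\A^1_X)_+]=\pi_\sharp\pi^*[\unit]\xrightarrow{\pi_\sharp \nu}\pi_\sharp Q(Y_G)\xrightarrow{r}[\unit]\xrightarrow{s_1^*\nu}Q(Y_g).
\]
By \eqref{family}, its restriction along $s_i$ is $s_1^*\nu\circ s_i^*\sigma\circ s_i^*\nu$.
This is zero for $i=0$, and it is the split epimorphism $s_1^*\nu$ for $i=1$.
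Hence $s_1^*\nu$ factors through $[\A^1_X/0]$.
\end{proof}

For the rest of this section, $R$ is an oriented commutative algebra in $\MS^{\sbu}(X)$ such that $R^0(X)$ is a $\Q$-algebra.

\begin{lem}
\label{transfer}
Let $V\in \Sm/X$, and let $g\in \cO(V)[t]$ be monic of degree $n\geq 1$.
If $D:=\{g=0\}\subset \A^1_V$ is smooth over $X$, then $R\otimes D_+\to R\otimes V_+$ has a section.
\end{lem}
\begin{proof}
The polynomial $g$ defines a morphism of pairs $(\P^1_V,D)\to (\P^1_V,0)$ that fixes $\infty$.
By the naturality of $\gamma$ and Proposition \ref{normalization}, the induced endomorphism $g$ of $V_+\otimes \T$, followed by an isomorphism, factors through $D_+\otimes \T\to V_+\otimes \T$.
So it is enough to show that $R\otimes g$ is invertible.

In $\MS^{\sbu}(V)$, the polynomial $g$ acts on $\T$ by a scalar.
By the projection formula, it suffices to show that the image $d\in R^0(V)$ of this scalar is $n$.
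With $c:=c(\cO(1))\in R^1(\P^1_V)$, we have $dc=g^*c=c(\cO(n))$.
Since $c$ vanishes on both standard charts, $c^2=0$.
On $\P^1\times \P^1$, the class $c(\cO(m,1))-p_1^*c(\cO(m))-p_2^*c$ vanishes on $\P^1\times \infty$ and $\infty\times \P^1$.
As $\P^1_+\simeq \unit\oplus \T$, this class is a multiple of $p_1^*c\cdot p_2^*c$.
Restricting to the diagonal gives $c(\cO(m+1))=c(\cO(m))+c$.
Thus $dc=nc$, and hence $d=n$.
\end{proof}

\begin{prop}
\label{rational}
If $g$ is monic and standard, then $R\otimes Q(Y_g)=0$.
\end{prop}
\begin{proof}
Let $n$ be the degree of $g$, and put $a:=g(0)$.
If $n=1$, then $Y_g=X$, so assume $n\geq 2$.
Take
\[
X':=\Spec(A[b_0^{\pm 1},b_1,\ldots,b_{n-2}]),
\quad
G:=a+t(b_0+\cdots+b_{n-2}t^{n-2}+t^{n-1}).
\]
Then $g$ is the pullback of $G$ along a section of $\pi\colon X'\to X$.
By \eqref{family}, it is enough to show that
\begin{equation}
\label{rationalmap}
R\otimes [(Y_G)_+]\to R\otimes [X'_+]
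\end{equation}
is an isomorphism in $\MS^{\sbu}(X)$.
It is a split monomorphism by Proposition \ref{split}.

Let $\Sigma_j$ be the $X'$-scheme of factorizations $G=(t-t_1)\cdots (t-t_j)G_j$.
Then $\Sigma_0=X'$, and $\Sigma_{j+1}$ is the zero scheme of the monic polynomial $G_j$ over $\Sigma_j$.
The scheme $\Sigma_n$ is the open part of $\{t_1\cdots t_n=(-1)^na\}\subset \A^n_X$ where $\sum_i \partial(t_1\cdots t_n)/\partial t_i$ is invertible, so it is smooth over $X$.
Since $\Sigma_n\to \Sigma_j$ is finite locally free and surjective, every $\Sigma_j$ is smooth over $X$ \cite[Tag 05B5]{Stacks}.
By Lemma \ref{transfer}, $R\otimes [(\Sigma_n)_+]\to R\otimes [X'_+]$ is a split epimorphism.

At a point of $\Sigma_n$ over $Z$, one of the $t_i$ vanishes.
Near that point, this $t_i$ defines a section of the \'etale neighborhood $Y_G\times_{X'}\Sigma_n\to \Sigma_n$.
By $(*)$ and Zariski descent, $[(Y_G\times_{X'}\Sigma_n)_+]\to [(\Sigma_n)_+]$ is an isomorphism.
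Hence $[(\Sigma_n)_+]\to [X'_+]$ factors through $[(Y_G)_+]$, and \eqref{rationalmap} is also a split epimorphism.
\end{proof}

\section{Non-convex valuation rings}
\label{real}

In this section, $k$ is a formally real field, $A:=k[x]$, and $\varpi:=1+x^2$.

\begin{df}
A \emph{test ring} is an $A$-algebra $O$ that is a valuation ring with real closed fraction field and in which $\varpi$ is not a unit.
A \emph{test point} of an $A$-scheme is a point with values in a test ring.
\end{df}

Test rings exist.
Indeed, choose a real closure of $k(x)$, and take a valuation ring of it dominating the localization of $A$ at a maximal ideal containing $\varpi$.
A scheme on which $-1$ is a square has no test points.

We recall some facts about valuation rings $O$ of a real closed field; see \cite[\S 10.1]{BCR}.
The convex ones are totally ordered by inclusion, and an overring of a convex one is convex.
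The ring $O$ is convex if and only if its residue field is formally real, and the residue field is then real closed.
Otherwise the residue field contains $\sqrt{-1}$, because every sum of squares in $O$ is a square.
Consequently, if $\fp$ is a prime of a test ring $O$, then
\begin{equation}
\label{dichotomy}
\text{$O/\fp$ is a test ring if $O_\fp$ is convex, and $\sqrt{-1}\in O/\fp$ otherwise.}
\end{equation}

The following topology is modeled on the description of the rh-topology by valuation rings \cite{GL}, \cite{GK}.

\begin{df}
For an $A$-scheme $X$, let $X_\rho$ be the following site.
Its objects are the finitely presented $X$-schemes.
A finite family $\{Y_j\to Y\}$ is a cover if every test point of $Y$ lifts to some $Y_j$.
We put
\[
\cE(X):=R\Gamma(X_\rho,\F_2),
\]
and we abbreviate $\cE(\Spec(B))$ to $\cE(B)$.
\end{df}

As in \cite{BM}, we obtain finiteness statements from ultraproducts.
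An ultraproduct $O$ of test rings $O_j$ is a test ring.
A family of $O_j$-points of a scheme determines an $O$-point, and this point lifts along a finitely presented morphism if and only if almost all the $O_j$-points do.

\begin{lem}
\label{basic}
The following statements hold.
\begin{enumerate}
\item[\textup{(1)}] The test points of $X$ form a conservative family of points of $X_\rho$.
\item[\textup{(2)}] $\cE$ sends cofiltered limits with affine transition morphisms to colimits.
\item[\textup{(3)}] $\cE$ is a Zariski sheaf and satisfies excision for finitely presented abstract blow-up squares. Moreover, $\cE(X)\simeq \cE(X_{\mathrm{red}})$.
\item[\textup{(4)}] $\cE(O)=\F_2$ for a test ring $O$, and $\cE(X)=0$ if $X$ has no test points.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a test point with values in $O$, the functor $Y\mapsto Y(O)$ on $X_\rho$ is left exact and sends covers to surjective families, so it is a point.
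For conservativity, we must show that a sieve on $Y$ through which all test points factor contains a cover.
If it does not, choose for each finite subfamily a test point that does not lift to it.
An ultraproduct of these points, along an ultrafilter containing all the tails of the directed set of finite subfamilies, lifts to no member of the sieve.
This is a contradiction.

(2) Let $X=\lim X_\alpha$.
A cover in $X_\rho$ descends to a finite family over some $X_\alpha$, and the same ultraproduct argument shows that it becomes a cover over some $X_\beta$.
Thus $X_\rho$ is the colimit of the sites $(X_\alpha)_\rho$, and \cite[Expos\'e VI, \S 8.7]{SGA4} applies.

(3) Consider a Zariski square or an abstract blow-up square.
Its points in a valuation ring form a pushout of sets along an injection; in the second case this is the valuative criterion of properness.
By (1), the square is a homotopy pushout of sheaves.
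The last assertion follows from (1) and (2).

(4) Every cover of $\Spec(O)$ has a section.
If $X$ has no test points, then it is covered by the empty family.
\end{proof}

We will use the following standard consequence of \cite[Tag 0A37]{Stacks}.
Let $(Y_\alpha)$ be a cofiltered system of $A$-schemes, whose transition morphisms need not be affine, and let $\mathcal{Y}$ be its limit in locally ringed spaces.
\begin{itemize}
\item[$(**)$] The complex $\colim \cE(Y_\alpha)$ is the cohomology of a bounded below complex of sheaves on $\mathcal{Y}$ with stalks $\cE(\cO_{\mathcal{Y},y})$. The same holds for \'etale cohomology with coefficients in $\F_2$.
\end{itemize}

Let $O$ be a test ring with fraction field $F$, and let $K$ be a real closed extension of $F$.
A \emph{model} is an integral projective $O$-scheme $X_\alpha$, dominant over $O$, with an $F$-embedding of its function field into $K$.
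The limit of all models is the Riemann--Zariski space $\RZ(K/O)$.
Its points are the valuation rings $O'$ of $K$ containing $O$, and these are also its local rings.
Let $\RZ(K/O)_\varpi$ be the closed subset where $\varpi$ is not a unit.

The next lemma reduces to the case of algebraically closed fields, where statements of this kind go back to Huber \cite{Huber}.

\begin{lem}
\label{acyclic}
We have $R\Gamma(\RZ(K/O)_\varpi,\F_2)=\F_2$.
\end{lem}
\begin{proof}
Put $i:=\sqrt{-1}$.
For $O'\in \RZ(K/O)$, the ring $O'[i]$ is \'etale over $O'$, so it is the integral closure of $O'$ in the algebraically closed field $K[i]$.
Its local rings are therefore strictly henselian valuation rings.
The same applies to $O[i]$.
Since $O[i]/(x-i)=O/\varpi$, exactly one maximal ideal of $O[i]$ contains $x-i$.
Let $\overline{O}$ be the localization at this ideal, so that $\overline{O}/(x-i)=O/\varpi$.

The local rings of $\lim (X_\alpha\otimes_O \overline{O})$ are local rings of the rings $O'[i]$.
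Those of $\lim (X_\alpha\otimes_O O/\varpi)$ are quotients of them.
All are strictly henselian, so by $(**)$ the cohomology of each limit space is the colimit of the \'etale cohomology of its terms.
By proper base change \cite[Tag 095T]{Stacks}, the schemes $X_\alpha\otimes_O \overline{O}$ and $X_\alpha\otimes_O O/\varpi$ both have the \'etale cohomology of their common closed fiber.
Hence the two limit spaces have the same cohomology.
The second one is $\RZ(K/O)_\varpi$.
The first one is irreducible because $K\otimes_F F[i]$ is a field, so it is acyclic.
\end{proof}

Until Proposition \ref{pbf}, assume that $O$ has finite rank.
Its rank is positive since $\varpi\neq 0$.
Let $\fp$ be its prime of height one, and choose $0\neq \pi\in \fp$.
We call a test ring $O'$ over $O$ \emph{faithful} if $\pi\neq 0$ in $O'$, or equivalently if $O\to O'$ is injective.
For a sheaf of sets $M$ on $\Spec(O)_\rho$, let $M(O')$ be its stalk, and put
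\[
\Lambda(M):=\F_2[M]/\F_2[M\times \Spec(O/\pi)],
\qquad
\cE^\circ(M):=\RHom(\Lambda(M),\F_2).
\]
The stalk of $\Lambda(M)$ is $\F_2[M(O')]$ if $O'$ is faithful, and it is zero otherwise.
For a finitely presented $O$-scheme $X$, we have a fiber sequence
\begin{equation}
\label{relative}
\cE^\circ(X)\to \cE(X)\to \cE(X\otimes_O O/\fp).
\end{equation}

\begin{lem}
\label{models}
The morphism $\cE^\circ(O)\to \colim \cE^\circ(X_\alpha)$, where $X_\alpha$ runs over the models, is an isomorphism.
\end{lem}
\begin{proof}
We treat the other two terms of \eqref{relative}.
For $O'\in \RZ(K/O)$, the complex $\cE(O')$ is $\F_2$ if $\varpi$ is not a unit and is zero otherwise.
By $(**)$ and Lemma \ref{acyclic}, we get $\colim \cE(X_\alpha)=\F_2=\cE(O)$.

If $\sqrt{-1}\in O/\fp$, then the third terms vanish.
So by \eqref{dichotomy}, we may assume that $O_\fp$ is convex and that $O/\fp$ is a test ring.
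The element $\pi$ is not a unit in the convex hull of $O_\fp$ in $K$.
Let $B$ be the localization of this convex hull at the radical of $(\pi)$.
As convex valuation rings are totally ordered, $B$ is the only convex valuation ring of $K$ whose maximal ideal is the radical of $(\pi)$.
We have $B\cap F=O_\fp$, and the residue field $K'$ of $B$ is real closed.

By \eqref{dichotomy} and Lemma \ref{basic}, the complex $\cE(O'/\pi)$ is $\F_2$ if $O'$ is a test ring whose localization at the radical of $(\pi)$ is convex, and it is zero otherwise.
The first case occurs exactly when $O'$ is a test ring contained in $B$.
These $O'$ form a closed subset, namely the support of the unit section.
Reduction modulo the maximal ideal of $B$ is a homeomorphism from this subset to $\RZ(K'/(O/\fp))_\varpi$.
By $(**)$ and Lemma \ref{acyclic} again, $\colim \cE(X_\alpha\otimes_O O/\fp)=\F_2=\cE(O/\fp)$.
\end{proof}

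Let $t=t_1/t_0$ be the coordinate of $\P^1_O$.
For $a\leq b$ in $F$, choose $0\neq d\in O$ with $da,db\in O$.
Let $I_{a,b}\subset \P^1_O$ be the subsheaf that is the union of $\P^1_{O/\pi}$ and the image of the double cover
\[
y^2=d^2(t_1-at_0)(bt_0-t_1).
\]
If $O'$ is faithful with fraction field $F'$, then $I_{a,b}(O')$ is the interval $[a,b]$ in $\P^1(F')=\P^1(O')$.

\begin{lem}
\label{interval}
The morphism $\cE^\circ(O)\to \cE^\circ(I_{-1,1})$ is an isomorphism.
\end{lem}
\begin{proof}
Let $H_{a,b}$ be the cohomology of the cofiber of $\cE^\circ(O)\to \cE^\circ(I_{a,b})$.
Checking on stalks, we see that $H_{a,a}=0$, and that $I_{a,c}$ is the pushout of $I_{a,b}$ and $I_{b,c}$ along $I_{b,b}$ for $a\leq b\leq c$.
Hence $H_{a,c}\simeq H_{a,b}\oplus H_{b,c}$.

Suppose that $0\neq u\in H_{-1,1}$.
Let $L$ be the set of $a\in [-1,1]\subset F$ such that $u$ vanishes in $H_{-1,a}$, and let $L'$ be its complement in $[-1,1]$.
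Then $L$ is an initial segment, $-1\in L$, and $1\in L'$.
For $a\in L$ and $b\in L'$, the image of $u$ in $H_{a,b}$ is nonzero.
We will reach a contradiction by showing that the colimit of these groups $H_{a,b}$ is zero.

Order $F(t)$ by $L<t<L'$, and let $K$ be the real closure.
Consider the pairs $(X_\alpha,I_\alpha)$, where $I_\alpha=I_{a,b}$ with $a\in L$ and $b\in L'$, and $X_\alpha$ is a model on which $t$ defines a morphism $X_\alpha\to \P^1_O$ factoring through $I_\alpha$.
Since $(t-a)(b-t)$ is a square in $K$, these pairs form a cofiltered system that is cofinal among both the models and the intervals.

We claim that for faithful $O'$ with fraction field $F'$, the map
\begin{equation}
\label{points}
\lim X_\alpha(O')\to \lim I_\alpha(O')=\{z\in F':L\leq z\leq L'\}
\end{equation}
is bijective.
By properness, an element of the source is a valuation ring $B$ of $K$ containing $F$, together with an $F$-embedding of its residue field into $F'$.
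The elements with $B=K$ correspond bijectively to the elements $z\notin F$ of the target, by the uniqueness and rigidity of real closures.
If $B\neq K$, then $B$ is convex.
Since $K/F$ has transcendence degree one, $B$ is then the convex hull of $F$, and its residue field is $F$.
So there is at most one such element.
It exists if and only if $t-z$ is infinitesimal over $F$ for some $z\in F$, and it is then sent to $z$.
This happens precisely when $z$ is the maximum of $L$ or the minimum of $L'$, which proves the claim.

Now fix $\alpha$.
There is $\beta\geq \alpha$ such that the following hold for every faithful $O'$:
\begin{enumerate}
\item[(i)] The set $I_\beta(O')$ is contained in the image of $X_\alpha(O')$.
\item[(ii)] Two elements of $X_\beta(O')$ with the same image in $I_\beta(O')$ have the same image in $X_\alpha(O')$.
\end{enumerate}
Indeed, both conditions persist when $\beta$ increases.
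If one of them failed for all $\beta$, then an ultraproduct of counterexamples would contradict the surjectivity or the injectivity of \eqref{points}.
By (i) and (ii), the cokernel and the kernel of $(\Lambda(X_\alpha))_\alpha\to (\Lambda(I_\alpha))_\alpha$ are pro-zero.
Hence $\colim \cE^\circ(I_\alpha)\simeq \colim \cE^\circ(X_\alpha)$, and this is $\cE^\circ(O)$ by Lemma \ref{models}.
So the colimit of the groups $H_{a,b}$ is zero, as required.
\end{proof}

For every test ring $O$, we have $O^\times/(O^\times)^2=\{\pm 1\}$.
Hence the $\rho$-sheafification of $\G_m/2$ is $\F_2$.
A line bundle $\cL$ on an $A$-scheme $X$ therefore has a natural class
\[
c(\cL)\in H^1(X_\rho,\F_2).
\]
The stalk of the corresponding torsor is the set of orientations of $\cL$ over the fraction field of the test ring.

\begin{prop}
\label{pbf}
For every $A$-scheme $X$, the morphism
\[
(1,c(\cO(1)))\colon \cE(X)\oplus \cE(X)[-1]\to \cE(\P^1_X)
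\]
is an isomorphism.
\end{prop}
\begin{proof}
Both sides are the sections of bounded below complexes of sheaves on $X_\rho$.
By Lemma \ref{basic}(1),(2), we may assume that $X=\Spec(O)$ for a test ring $O$.
The fraction field of $O$ is the filtered union of its real closed subfields of finite transcendence degree over $k(x)$.
So we may also assume that $O$ has finite rank, and we use induction on the rank.
By \eqref{dichotomy}, the proposition holds for $O/\fp$, either by induction or because both sides vanish.
By \eqref{relative}, it remains to prove the same formula for $\cE^\circ$.

Let $I^+,I^-\subset \P^1_O$ be the images of the double covers $y^2=\pm(t_0^2-t_1^2)$.
Their stalks are $\{|t|\leq 1\}$ and $\{|t|\geq 1\}$, so they cover $\P^1_O$ and meet in the two sections $t=\pm 1$.
We have $\Lambda(I^+)=\Lambda(I_{-1,1})$, and $t\mapsto 1/t$ interchanges $I^+$ and $I^-$.
Thus $\cE^\circ(I^\pm)\simeq \cE^\circ(O)$ by Lemma \ref{interval}.
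The Mayer--Vietoris sequence gives
\[
\cE^\circ(\P^1_O)\simeq \cE^\circ(O)\oplus \cE^\circ(O)[-1],
\]
where the second summand is embedded by $u\mapsto \partial(0,u)$.

The orientation torsor of $\cO(1)$ is trivialized by $t_0$ on $I^+$ and by $t_1$ on $I^-$.
These trivializations agree at $t=1$ and differ at $t=-1$.
Hence $c(\cO(1))=\partial(0,1)$ in the Mayer--Vietoris sequence for $\cE$.
Since $\partial$ is compatible with multiplication by classes from the base, we obtain $\partial(0,u)=u\cdot c(\cO(1))$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
Let $k$ be a formally real residue field of $S$, and keep the notation of \S \ref{real}.
Then
\[
\cE_S(X):=\cE(X\times_S \Spec(A))
\]
defines a presheaf of commutative $\F_2$-algebra spectra on $\Sm/S$.
The class $c(\cO(1))$ gives a morphism of $\cE_S$-modules $\T\otimes \cE_S\to \cE_S[1]$.
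Localize the $\infty$-category of $\cE_S$-modules in presheaves by imposing Zariski descent and smooth blow-up excision, and by inverting the tensor products of this morphism with all $X_+$.
The result is a presentably symmetric monoidal stable $\infty$-category $\cD$, in which the image of $\T$ is the suspension of the unit.
By Lemma \ref{basic}(3) and Proposition \ref{pbf}, the presheaf $\cE_S$ is already local, so it is the unit of $\cD$.

The universal property of the $\otimes$-inversion \cite[Proposition 2.9]{Robalo} gives a colimit preserving symmetric monoidal functor $\MS^{\sbu}(S)\to \cD$.
Let $R$ be the image of the unit under its right adjoint.
Then $R$ is a commutative algebra with
\[
\map(X_+,\T^{\otimes n}\otimes R)\simeq \cE_S(X)[n],
\]
and it is oriented by the classes $c(\cL)$.

Over $S[1/2]$, let $U\subset \P^1$ be the complement of $Z:=\{t_0^2+t_1^2=0\}$, and put
\[
Y:=\{(t,y):y^2=-1,\ t+y\text{ is invertible}\}\to \P^1.
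\]
This morphism is \'etale.
Over $Z$, the equations force $y=t$, so $Y$ is an \'etale neighborhood of $Z$.
Since $-1$ is a square on $Y$, the presheaf $\cE_S$ vanishes on $Y$ and on $Y\times_{\P^1}U$.
If $R$ were Nisnevich local, then $\cE(\P^1_A)\to \cE(U_A)$ would therefore be an isomorphism.

The section $t_1-xt_0$ generates $\cO(1)$ at every test point of $U_A$.
Indeed, if $t_1\equiv xt_0$ modulo the maximal ideal, then $t_0^2+t_1^2\equiv \varpi t_0^2\equiv 0$.
So the open subscheme of $U_A$ on which this section is invertible defines the same $\rho$-sheaf as $U_A$, and $c(\cO(1))$ vanishes on $U_A$.
On the other hand, $1\neq 0$ in $H^0(\cE(A))$ because test rings exist.
By Proposition \ref{pbf}, $c(\cO(1))$ is nonzero on $\P^1_A$.
Hence $R$ is not Nisnevich local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2),(3)}]
We check the hypothesis of Lemma \ref{reduction}.
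By Proposition \ref{retract}, $f_\sharp Q(Y_g)$ is a retract of $\A^1/0\otimes X/U$.
So its mapping spectrum into any $\A^1$-local object vanishes, which proves (2).

If $R$ is a $\Q$-linear oriented commutative algebra, then so is $f^*R$.
Proposition \ref{rational} and the projection formula give $R\otimes f_\sharp Q(Y_g)=0$.
So the mapping spectrum from $f_\sharp Q(Y_g)$ into any $R$-module vanishes, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(4)}]
Let $k$ be a residue field of $S$.
Let $\iota\colon \Rat\to \Sm/k$ be the inclusion of the full subcategory of nonempty open subschemes of affine spaces, which is closed under finite products.
On presheaves of spaces, both the restriction $\iota^*$ and its left adjoint $\iota_!$ preserve colimits and finite products.
Hence
\[
\Phi\colon \Sm/k\to \SH(k),
\qquad
\Phi(X):=\Sigma^\infty_{\P^1}(\iota_!\iota^*X)_+
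\]
is symmetric monoidal.

We have $\Phi(\emptyset)=0$.
The pullback of a Zariski square to an object of $\Rat$ is a Zariski square whose terms are empty or lie in $\Rat$.
Since colimits of presheaves are universal, $\Phi$ sends Zariski squares to cocartesian squares.
It follows that $\Phi(X)\simeq \Sigma^\infty_{\P^1}X_+$ whenever $X$ has an open cover by objects of $\Rat$.
This applies to $\A^1$, to $\P^1$, and to the terms of the blow-up square of $0\in \A^n$.
By monoidality, $\Phi$ sends the blow-up square of every zero section $Z\to \A^n_Z$ to a cocartesian square.
By Zariski excision, the total cofiber of a blow-up square under $\Phi$ is unchanged when the ambient scheme is replaced by an open neighborhood of the center.
Together with Zariski descent, this shows that $\Phi$ sends all elementary blow-up squares to cocartesian squares.

Composing with base change to $k$, we obtain a colimit preserving symmetric monoidal functor $\MS^{\ebu}(S)\to \SH(k)$ that contracts $\A^1$.
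Let $M$ be the image of the rational motivic cohomology spectrum $\mathrm{H}\Q$ under its right adjoint.
Then $M$ is $\Q$-linear and $\A^1$-local.

The cubics $y^2+y=x^3\pm x$ have discriminants $-91$ and $37$, so at least one of them is an elliptic curve over $k$.
Let $Y$ be the open part of that affine cubic over $S$ where $(y+1)(2y+1)$ is invertible.
Then $x\colon Y\to \A^1$ is an \'etale neighborhood of the origin.
Every morphism from an object of $\Rat$ to $Y_k$ factors through a $k$-point.
Hence the cofiber of $\Phi(Y_k\times_{\A^1}\G_m)\to \Phi(Y_k)$ is $\unit$, while the cofiber of $\Phi(\G_m)\to \Phi(\A^1)$ is $\T$.
Since $\map(\unit,\mathrm{H}\Q)\neq 0$ and $\map(\T,\mathrm{H}\Q)=0$, the object $M$ is not Nisnevich local.
By (2), it does not lie in $\MS^{\sbu}(S)$.
\end{proof}

\end{document}
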